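# A short proof of the large-n limit for convex matrix control problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gangbo, Jekel, Nam and Palmer proved that the values of convex control problems for $n\times n$ matrices, driven by GUE noise and a common noise, converge to the value of a free control problem. We give a short proof by the direct method of the calculus of variations. Nearly optimal matrix controls have a weak limit in one fixed Hilbert space. A two-replica identity shows that the limit is adapted, and Fenchel's inequality shows that it costs no more. The proof needs no discretized control problems and no amalgamated free products. It also removes the Lipschitz hypotheses and the special form of the Lagrangian.

## 1. The theorem

### Notation

An *algebra* is a von Neumann algebra with separable predual and a faithful normal tracial state $\tau$. On $M_n=M_n(\mathbb C)$, $\tau$ is the normalized trace. Inclusions are unital and preserve traces. The conditional expectation $E_{\mathcal A}$ onto a subalgebra is the orthogonal projection onto $L^2(\mathcal A)$. For self-adjoint tuples put
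$$\langle X,Y\rangle=\sum_j\tau(X_jY_j),\qquad \|X\|^2=\langle X,X\rangle,\qquad \|X\|_\infty=\max_j\|X_j\|_{\rm op}.$$
We say $Y^n\to Y$ *in law* if $\sup_n\|Y^n\|_\infty<\infty$ and all joint moments converge.

A *cost* in $m$ variables is a real function $f$, defined on $L^2(\mathcal A)^m_{\rm sa}$ for every algebra $\mathcal A$ and unchanged by embeddings, with the following properties.

* **(H1)** $f$ is $E$-convex: it is convex, and $f(E_{\mathcal A}Y)\le f(Y)$ whenever $\mathcal A\subset\mathcal B$ and $Y\in L^2(\mathcal B)^m_{\rm sa}$.
* **(H2)** $-C\le f(Y)\le C(1+\|Y\|^2)$ for some constant $C$.
* **(H3)** $f(Y^n)\to f(Y)$ whenever $Y^n\in (M_n)^m_{\rm sa}$ converges in law to $Y$ along an infinite set of integers $n$.

A convex function on a Hilbert space that is bounded on balls is continuous. In particular, costs are $L^2$-continuous.

### The two control problems

Fix costs $L$ and $g$ in $2d$ and $d$ variables, constants $\beta_C,\beta_F\ge0$, and $I=[t_0,T]\subset[0,T]$. The common noise is a real Brownian motion $W$, generating a filtered probability space $(\Omega,(\mathcal F_t),\mathbb P)$.

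**The matrix problem.** A second space $\hat\Omega$, with expectation $\hat{\mathbb E}$, carries a $d$-tuple $\hat W^n$ of independent GUE Brownian motions. They are normalized by $\hat{\mathbb E}\,\tau((\hat W^n_{t,j})^2)=t$ and generate a filtration $\hat{\mathcal F}^n_t$. The coupling between different $n$ does not affect the values below, so we take them independent. Put $S^n_t=\hat W^n_t-\hat W^n_{t_0}$.

A control $\alpha^n$ is a square-integrable $(M_n)^d_{\rm sa}$-valued process, progressively measurable for $\mathcal F_t\otimes\hat{\mathcal F}^n_t$. Its trajectory from a deterministic point $x^n$, and its total cost, are
$$X^n_t=B^n_t+\int_{t_0}^t\alpha^n_s\,ds,\qquad B^n_t=x^n+\beta_C(W_t-W_{t_0})(1,\dots,1)+\beta_FS^n_t,$$
$$J_n(\alpha^n)=\mathbb E\,\hat{\mathbb E}\Big[\int_I L(X^n_t,\alpha^n_t)\,dt+g(X^n_T)\Big].$$
Let $V_n(t_0,x^n)=\inf J_n$.

**The free problem.** Let $x\in\mathcal A^d_{\rm sa}$. An *admissible system* consists of:

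* an algebra $\mathcal B\supset\mathcal A$, with increasing subalgebras $(\mathcal B_t)_{t\in I}$ such that $x\in\mathcal B_{t_0}^d$;
* a free Brownian motion $S$: that is, $S_{t_0}=0$, $S_t\in(\mathcal B_t)^d_{\rm sa}$, and for $s<t$ the increment $S_t-S_s$ is a free semicircular $d$-tuple of variance $t-s$, free from $\mathcal B_s$;
* a control $\alpha$ whose restriction to each $[t_0,t]$ lies in $L^2\big([t_0,t]\times(\Omega,\mathcal F_t);L^2(\mathcal B_t)^d_{\rm sa}\big)$.

Define $B_t$, $X_t$ and $J(\alpha)$ by the formulas above, with $(x,S)$ in place of $(x^n,S^n)$ and without $\hat{\mathbb E}$. Let $\overline V(t_0,x)$ be the infimum of $J$ over all admissible systems. Lemma 2 shows that it depends on $x$ only through its law.

> **Theorem.** Let $L$ and $g$ be costs, with $L(X,\alpha)\ge C^{-1}\|\alpha\|^2-C$ for some $C>0$. If $x^n\in(M_n)^d_{\rm sa}$ converges in law to $x$, then for every $t_0\in[0,T]$,
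> $$\lim_{n\to\infty}V_n(t_0,x^n)=\overline V(t_0,x).$$

### Previous results

The best previous result is that of Gangbo, Jekel, Nam and Palmer [1, Theorem 2.1], whose proof is the only one I know. Their hypotheses compare with ours as follows.

* Their Assumption A includes invariance under embeddings, (H2) and the coercivity of $L$. It also requires $L$ and $g$ to be Lipschitz in $X$.
* Their Assumption B says that controls are unconstrained and that (H1) holds.
* Their Assumption C says that $L=L^0+c\|\alpha\|^2$, where $L^0$ is Lipschitz for the $L^1$ norm and continuous in law. This implies (H3) for $L$.

They define convergence of initial laws through the moments of $\arctan x^n$. For their uniformly bounded $x^n$, this is convergence in law, by Weierstrass approximation.

One hypothesis needs comment. Continuity in law of $g$ is missing from the printed Assumption C. It is, however, invoked as an assumption in the proof [1, §5, lower bound, step 4], and it is announced in [2, §1.2]. Section 7 shows that the statement is false without such a hypothesis, and that (H3) for $g$ is equivalent to the case $t_0=T$ of the conclusion. So our theorem contains that of [1], with this hypothesis in its weakest possible form.

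In related work, Dabrowski [4] proved a Laplace principle for convex functionals of Hermitian Brownian motion, which corresponds to a quadratic control cost and no common noise. Jekel [5] treats non-convex problems along an ultrafilter, with a limit problem posed in a filtration built from matrix ultraproducts.

### What is new

The proof in [1] discretizes time and the common noise, truncates the controls, and estimates the resulting errors uniformly in $n$. For each discrete noise path it then selects a GUE sample and extracts a limit algebra. These algebras are glued by iterated amalgamated free products.

The proof below needs none of these constructions and uses no result of [1] or [2]. Compactness of laws is used once, for a single pair of deterministic tuples (Lemma 6). Truncation is done there by a conditional expectation (Lemma 5), which cannot increase a cost. This is why no Lipschitz hypothesis is needed. For example, $L=\|\alpha\|^2+\|X\|$ and $L=\|\alpha\|^2+\|X\|^2$ are covered here but not in [1].

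Several ideas are borrowed. Projecting controls onto $W^*(x,S)$, and using polynomial controls for the upper bound, come from [1, 2]. $E$-convexity and its Legendre duality come from [3]. The lower bound follows the classical link between Mosco convergence and convex conjugates [7, 8], with weak convergence across varying Hilbert spaces as in [9]. The two-replica identity is a standard device, and convergence of matrix conditional expectations is known for more general ensembles [6].

## 2. Standard tools

We use free products, associativity of freeness, and two basic facts about laws [10; 11, §5.2]. Tuples with the same law generate isomorphic algebras. Every sequence of tuples bounded in operator norm has a subsequence converging in law to a tuple in some algebra.

The only random matrix input is the following.

**(RM)** *Let deterministic $x^n$ converge in law to $x$, and let $G^n$ be a $k$-tuple of independent standard GUE matrices. Then $\sup_n\|G^n\|_\infty$ has finite moments of all orders. Almost surely $(x^n,G^n)\to(x,s)$ in law, where $s$ is a standard free semicircular $k$-tuple, free from $x$.*

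The first assertion follows by summing over $n$ the standard bound $\mathbb P(\|G^n\|_\infty>r)\le Ce^{-cnr^2}$, valid for $r\ge C$ [13, §4.4]. The second is Voiculescu's asymptotic freeness theorem; see [11, Theorem 5.4.5] or [12, §4.2].

For $t_0=T$ the Theorem is (H3), so assume $t_0<T$. Fix a free Brownian motion $S$ in the free product $\mathcal A*W^*(S)$, and put
$$\mathcal N_t=W^*(x,S_s:s\le t),\qquad \mathcal N=\mathcal N_T,\qquad H=L^2(\mathcal N)_{\rm sa},\qquad \mathcal K_t=L^2\big(\Omega,\mathcal F_t;L^2(\mathcal N_t)^d_{\rm sa}\big).$$

A *polynomial* $p$ is a tuple of formal self-adjoint noncommutative polynomials in the letters $x_j$ and $S_{s,j}$, $s\in I$. We write $p^n$ for its value at $(x^n,S^n)$ and $p^\infty$ for its value at $(x,S)$. It is *$t$-past* if it involves only times $s\le t$. The values of $t$-past polynomials are dense in $L^2(\mathcal N_t)^m_{\rm sa}$.

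A polynomial involves finitely many Brownian increments. So (RM) shows that $p^n\to p^\infty$ in law almost surely, and that $\hat{\mathbb E}\sup_n\|p^n\|^2<\infty$. By dominated convergence, for all polynomials $p,q$ and every cost $f$,
$$\hat{\mathbb E}\langle p^n,q^n\rangle\to\langle p^\infty,q^\infty\rangle,\qquad \hat{\mathbb E}f(p^n)\to f(p^\infty).\tag{1}$$

## 3. The free problem in one Hilbert space

**Lemma 1.** *For every polynomial $q$ and $t\in I$ there is a $t$-past polynomial $p$ with the following property. In any algebra containing $\mathcal N$, let $\mathcal D\supset\mathcal N_t$ be a subalgebra free from $\{S_u-S_t:u\ge t\}$. Then $E_{\mathcal D}\,q^\infty=p^\infty$. In particular $E_{\mathcal N_t}q^\infty=p^\infty$.*

*Proof.* Work with one coordinate of $q$. Let $\mathcal P$ be the unital $*$-algebra generated algebraically by $x$ and $(S_s)_{s\le t}$, and $\mathcal C$ the one generated by $(S_u-S_t)_{u\ge t}$. By centering factors and inducting on word length, we can write $q^\infty$ as an element $a\in\mathcal P$ plus a sum of words
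$$w=a_0c_1a_1\cdots c_ka_k,\qquad k\ge1,\quad a_i\in\mathcal P,\quad c_i\in\mathcal C,$$
in which $c_1,\dots,c_k$ and $a_1,\dots,a_{k-1}$ have trace zero. For $b\in\mathcal D$, split $a_kba_0$ into a scalar and a centered element. Freeness gives
$$\tau(bw)=\tau\big((a_kba_0)c_1a_1\cdots c_k\big)=0.$$
Hence $E_{\mathcal D}q^\infty=a$. This is a self-adjoint element of $\mathcal P$, so it is the value of a $t$-past polynomial. ∎

Let
$$\mathcal U=\Big\{\alpha\in L^2(I\times\Omega;H^d):\ \int_{t_0}^t\alpha_s\,ds\in\mathcal K_t\ \text{ for all }t\in I\Big\}.$$
An *elementary control* is a finite sum of terms $1_{(s,u]}(t)\,\varphi(\omega)\,p^\infty$, where $\varphi$ is real, bounded and $\mathcal F_s$-measurable, and $p$ is $s$-past. These form a subspace $\mathcal U_0\subset\mathcal U$.

**Lemma 2.** $\overline V(t_0,x)=\inf_{\mathcal U}J=\inf_{\mathcal U_0}J$.

*Proof.* We first show that $\mathcal U_0$ is dense in $\mathcal U$. Divide $I$ into intervals of length $h$ with endpoints $t_i$. Put $\alpha^h=0$ on $[t_0,t_1]$, and $\alpha^h=h^{-1}\int_{t_{i-1}}^{t_i}\alpha_s\,ds$ on $(t_i,t_{i+1}]$ for $i\ge1$. The maps $\alpha\mapsto\alpha^h$ are contractions of $L^2(I;L^2(\Omega;H^d))$. As $h\to0$ they converge to the identity on continuous paths, hence on all paths. If $\alpha\in\mathcal U$, the value of $\alpha^h$ on $(t_i,t_{i+1}]$ lies in $\mathcal K_{t_i}$. So $\alpha^h$ is a limit of elementary controls.

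The functional $J$ is convex and bounded on balls, hence continuous. Elementary controls are admissible for the filtration $(\mathcal N_t)$. Thus $\overline V\le\inf_{\mathcal U_0}J=\inf_{\mathcal U}J$.

Conversely, take any admissible system. By associativity of freeness, its pair $(x,S)$ has the same law as ours, and its increments after time $t$ are jointly free from $\mathcal B_t$. We may therefore regard $\mathcal N$ as a subalgebra of $\mathcal B$. Lemma 1 gives $E_{\mathcal B_t}E_{\mathcal N}=E_{\mathcal N_t}$, and taking adjoints gives $E_{\mathcal N}E_{\mathcal B_t}=E_{\mathcal N_t}$. Hence $E_{\mathcal N}\alpha\in\mathcal U$. Its trajectory is $E_{\mathcal N}X$, so $J(E_{\mathcal N}\alpha)\le J(\alpha)$ by (H1). ∎

## 4. Weak limits of random matrices

Let $\Theta$ be either $\Omega$ or $I\times\Omega$. Let $Z^n\in L^2(\Theta\times\hat\Omega;(M_n)^m_{\rm sa})$ and $Z\in L^2(\Theta;H^m)$. We write $Z^n\rightharpoonup Z$ if $\sup_n\|Z^n\|_{L^2}<\infty$ and
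$$\langle Z^n,\varphi q^n\rangle_{L^2}\to\langle Z,\varphi q^\infty\rangle_{L^2}$$
for all real $\varphi\in L^2(\Theta)$ and all polynomials $q$.

**Lemma 3 (compactness).** *If $\|Z^n\|_{L^2}\le K$, then a subsequence converges weakly.*

*Proof.* Consider finite formal sums $Q=\sum_k\varphi_kq_k$. Their values $Q^\infty$ are dense in the separable space $L^2(\Theta;H^m)$. By (1), $\|Q^n\|_{L^2}\to\|Q^\infty\|_{L^2}$, so
$$\limsup_n|\langle Z^n,Q^n\rangle_{L^2}|\le K\|Q^\infty\|_{L^2}.$$
Choose a subsequence along which $\langle Z^n,Q^n\rangle_{L^2}$ converges for a countable family of $Q$ with dense values. By the displayed bound, the limit then exists for every $Q$ and is a bounded linear functional of $Q^\infty$. The Riesz representation theorem gives $Z$. ∎

**Lemma 4 (adaptedness).** *Let $\Theta=\Omega$ and $m=d$. If $Z^n\rightharpoonup Z$ and each $Z^n$ is $\mathcal F_t\otimes\hat{\mathcal F}^n_t$-measurable, then $Z\in\mathcal K_t$.*

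*Proof.* Given $q$, take $p$ from Lemma 1. Write $q^n-p^n=r(u^n,v^n)$ for a fixed polynomial expression $r$. Here $u^n$ consists of $x^n$ and increments of $S^n$ before $t$, and $v^n$ consists of increments after $t$, all over disjoint intervals. Let $u,v$ be the corresponding tuples in $\mathcal N$.

Let $\tilde v^n$ be an independent copy of $v^n$, and let $\tilde v$ be a copy of $v$ free from $\mathcal N$. Conditional independence and (RM) give
$$\hat{\mathbb E}\,\big\|\hat{\mathbb E}[q^n\mid\hat{\mathcal F}^n_t]-p^n\big\|^2=\hat{\mathbb E}\,\langle r(u^n,v^n),r(u^n,\tilde v^n)\rangle\longrightarrow\langle q^\infty-p^\infty,r(u,\tilde v)\rangle=0.$$
The last equality is Lemma 1 with $\mathcal D=W^*(\mathcal N_t,\tilde v)$.

Now let $\varphi\in L^2(\Omega)$ and $\psi=\mathbb E[\varphi\mid\mathcal F_t]$. By the measurability of $Z^n$,
$$\langle Z^n,\varphi q^n\rangle_{L^2}=\big\langle Z^n,\psi\,\hat{\mathbb E}[q^n\mid\hat{\mathcal F}^n_t]\big\rangle_{L^2}=\langle Z^n,\psi p^n\rangle_{L^2}+o(1).$$
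Thus $\langle Z,\varphi q^\infty\rangle_{L^2}=\langle Z,\psi p^\infty\rangle_{L^2}$. But $\psi p^\infty=\Pi(\varphi q^\infty)$, where $\Pi$ is the orthogonal projection onto $\mathcal K_t$. The vectors $\varphi q^\infty$ have dense span, so $Z=\Pi Z$. ∎

## 5. Lower semicontinuity

**Lemma 5 (truncation).** *Let $K>0$ and $0<\delta<1$, and let $Y\in(M_n)^m_{\rm sa}$ satisfy $\|Y\|\le K$. There is a conditional expectation $E$ onto a subalgebra of $M_n$ such that*
$$\|EY\|_\infty\le K/\sqrt\delta,\qquad \|Q-EQ\|^2\le2m(\delta+1/n)\|Q\|_\infty^2\quad\text{for all }Q\in(M_n)^m_{\rm sa}.$$

*Proof.* Put $R=K/\sqrt\delta$. The matrices $Y_j$ have, in total, at most $nK^2/R^2=\delta n$ eigenvalues of modulus greater than $R$. Choose a projection $e$ of rank $\lceil\delta n\rceil$ whose range contains the corresponding eigenvectors, and put $e^\perp=1-e$. The conditional expectation onto $e^\perp M_ne^\perp\oplus\mathbb Ce$ is
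$$Ea=e^\perp ae^\perp+\frac{\tau(ea)}{\tau(e)}\,e.$$
By the choice of $e$, $\|Y_je^\perp\|_\infty\le R$. By Cauchy–Schwarz, $|\tau(eY_j)|/\tau(e)\le K/\sqrt{\tau(e)}\le R$. This proves the first bound. Since $E$ is an orthogonal projection, the second follows from
$$\|a-Ea\|^2\le\|a-e^\perp ae^\perp\|^2=\|ea\|^2+\|e^\perp ae\|^2\le2\tau(e)\|a\|_\infty^2.\qquad∎$$

Call a cost $f$ *coercive* if $f(Y)\ge\varepsilon\|Y\|^2-C$ for some $\varepsilon>0$. Its conjugate in an algebra $\mathcal M$ is
$$f^*_{\mathcal M}(Q)=\sup\big\{\langle Q,Y\rangle-f(Y):\ Y\in L^2(\mathcal M)^m_{\rm sa}\big\}.$$
This function is convex and satisfies
$$-f(0)\le f^*_{\mathcal M}(Q)\le C+\|Q\|^2/(4\varepsilon),\tag{2}$$
so it is continuous.

**Lemma 6.** *Let $f$ be a coercive cost. If deterministic $Q^n\in(M_n)^m_{\rm sa}$ converge in law to $Q\in\mathcal N^m_{\rm sa}$, then*
$$\limsup_n f^*_{M_n}(Q^n)\le f^*_{\mathcal N}(Q).$$

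*Proof.* Pass to a subsequence realizing the upper limit, and let $Y^n$ attain $f^*_{M_n}(Q^n)$. Comparison with $Y=0$ and coercivity give $\|Y^n\|\le K$ for some $K>0$. Fix $\delta$, and let $E_n$ be given by Lemma 5 for $Y^n$. By (H1) and the self-adjointness of $E_n$,
$$f^*_{M_n}(Q^n)=\langle Q^n,Y^n\rangle-f(Y^n)\le\langle Q^n,E_nY^n\rangle-f(E_nY^n)+K\|Q^n-E_nQ^n\|.$$
The pairs $(Q^n,E_nY^n)$ are bounded in operator norm. Along a further subsequence they converge in law to a pair $(Q,Y)$ in some algebra containing $W^*(Q)$. By (H3),
$$\lim_nf^*_{M_n}(Q^n)\le\langle Q,Y\rangle-f(Y)+K\sqrt{2m\delta}\,\sup_n\|Q^n\|_\infty.$$
Replacing $Y$ by $E_{W^*(Q)}Y$ preserves $\langle Q,Y\rangle$ and does not increase $f(Y)$. Since $W^*(Q)\subset\mathcal N$, it follows that $\langle Q,Y\rangle-f(Y)\le f^*_{\mathcal N}(Q)$. Let $\delta\to0$. ∎

**Lemma 7 (lower semicontinuity).** *If $f$ is a cost and $Z^n\rightharpoonup Z$, possibly along a subsequence, then along that subsequence*
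$$\liminf_n\int_\Theta\hat{\mathbb E}f(Z^n)\ge\int_\Theta f(Z).$$

*Proof.* Since $Z^n$ is bounded in $L^2$, it suffices to treat the costs $f+\varepsilon\|\cdot\|^2$ and let $\varepsilon\to0$. So assume $f$ is coercive.

Let $q$ be a polynomial. Lemma 6 applies almost surely to $q^n$. By (2) and the reverse Fatou lemma,
$$\limsup_n\hat{\mathbb E}f^*_{M_n}(q^n)\le f^*_{\mathcal N}(q^\infty).$$
For measurable $A\subset\Theta$, integrate Fenchel's inequality $f(Z^n)\ge\langle Z^n,q^n\rangle-f^*_{M_n}(q^n)$ over $A\times\hat\Omega$. Weak convergence gives
$$\liminf_n\int_A\hat{\mathbb E}f(Z^n)\ge\int_A\ell_q(Z),\qquad\text{where }\ \ell_q(Y)=\langle Y,q^\infty\rangle-f^*_{\mathcal N}(q^\infty).\tag{3}$$

Choose polynomials $q_1,q_2,\dots$ with values dense in $H^m$. Partition $\Theta$ according to the first index $k\le N$ maximizing $\ell_{q_k}(Z)$, and add the inequalities (3) for the pieces. This yields
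$$\liminf_n\int_\Theta\hat{\mathbb E}f(Z^n)\ge\int_\Theta\max_{k\le N}\ell_{q_k}(Z).$$
A continuous convex function on a Hilbert space equals its biconjugate. As $f^*_{\mathcal N}$ is continuous, this gives $f=\sup_k\ell_{q_k}$ on $H^m$. Since $\ell_{q_1}(Z)$ is integrable, monotone convergence as $N\to\infty$ finishes the proof. ∎

## 6. Proof of the Theorem

**Upper bound.** Let $\alpha=\sum 1_{(s,u]}\,\varphi\,p^\infty$ be an elementary control. Then $\alpha^n=\sum1_{(s,u]}\,\varphi\,p^n$ is a matrix control. For fixed $(t,\omega)$, the pairs $(X^n_t,\alpha^n_t)$ and $(X_t,\alpha_t)$ are values of the same polynomial. By (1),
$$\hat{\mathbb E}L(X^n_t,\alpha^n_t)\to L(X_t,\alpha_t),\qquad\hat{\mathbb E}g(X^n_T)\to g(X_T).$$
By (H2), the left sides are bounded in modulus by $C'(1+\sup_t|W_t|^2)$, uniformly in $n$ and $t$. Dominated convergence gives $J_n(\alpha^n)\to J(\alpha)$. By Lemma 2,
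$$\limsup_nV_n(t_0,x^n)\le\inf_{\mathcal U_0}J=\overline V(t_0,x)<\infty.$$

**Lower bound.** Choose controls with $J_n(\alpha^n)\le V_n(t_0,x^n)+1/n$, and pass to a subsequence realizing $\liminf_nV_n(t_0,x^n)$. The upper bound, the inequality $L\ge C^{-1}\|\alpha\|^2-C$ and the lower bound on $g$ show that $\alpha^n$ is bounded in $L^2$. By Lemma 3 we may assume $\alpha^n\rightharpoonup\alpha$ on $I\times\Omega$.

Put $A^n_t=\int_{t_0}^t\alpha^n_s\,ds$ and $A_t=\int_{t_0}^t\alpha_s\,ds$. Testing $\alpha^n$ against $1_{[t_0,t]}(s)\varphi(\omega)q^n$ shows that $A^n_t\rightharpoonup A_t$ on $\Omega$, for each $t$. Lemma 4 gives $A_t\in\mathcal K_t$. Hence $\alpha\in\mathcal U$.

Testing $\alpha^n$ against $\big(\int_s^T\varphi(t,\omega)\,dt\big)q^n$ shows, by Fubini's theorem, that $A^n\rightharpoonup A$ on $I\times\Omega$. Also $B^n\rightharpoonup B$ and $B^n_T\rightharpoonup B_T$, by (1) and dominated convergence. Therefore
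$$(X^n,\alpha^n)\rightharpoonup(X,\alpha)\ \text{ on }I\times\Omega,\qquad X^n_T\rightharpoonup X_T\ \text{ on }\Omega,$$
where $X=B+A$ is the trajectory of $\alpha$. Apply Lemma 7 to $L$ and to $g$, and then Lemma 2:
$$\liminf_nV_n(t_0,x^n)=\lim_nJ_n(\alpha^n)\ge J(\alpha)\ge\overline V(t_0,x).\qquad∎$$

## 7. The continuity hypothesis on $g$

This section is not used in the proof. It justifies the comment in Section 1.

**(H3) for $g$ is necessary.** At $t_0=T$, the conclusion says that $g(x^n)\to g(x)$ whenever $x^n\in(M_n)^d_{\rm sa}$, defined for all $n$, converges in law to $x$. A convergent sequence given only at sizes $n_1<n_2<\cdots$ extends to such a sequence. Indeed, at a large missing size $n$, take the largest $n_k\le\sqrt n$ and use $\lfloor n/n_k\rfloor$ diagonal copies of $x^{n_k}$, padded with zeros. So the case $t_0=T$ is equivalent to (H3) for $g$.

**It does not follow from the other assumptions.** Let $s$ be a standard free semicircular pair. For $X\in L^2(\mathcal A)^2_{\rm sa}$, define
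$$g_{\mathcal A}(X)=\sup\{\langle X,Y\rangle:\ \mathcal B\supset\mathcal A,\ Y\in\mathcal B^2_{\rm sa}\text{ has the law of }s\}.$$
This function is convex and $\sqrt2$-Lipschitz, and it vanishes at $0$. Taking $Y$ free from $\mathcal A$ shows that it is nonnegative.

Let $\mathcal A\subset\mathcal A'$ and $X\in L^2(\mathcal A')^2_{\rm sa}$, and let $\mathcal B,Y$ be as in the supremum. In the amalgamated free product $\mathcal A'*_{\mathcal A}\mathcal B$ we have $\langle X,Y\rangle=\langle E_{\mathcal A}X,Y\rangle$. Thus $g_{\mathcal A'}(X)\ge g_{\mathcal A}(E_{\mathcal A}X)$. For $X\in L^2(\mathcal A)^2_{\rm sa}$ the reverse inequality is immediate. So $g$ is $E$-convex and unchanged by embeddings. Together with $L=\|\alpha\|^2$, it satisfies Assumptions A–C of [1] as printed.

By (RM), there are deterministic matrix pairs $x^n\to s$ in law. By [3, Proposition 1.7], a law that is a Wasserstein limit of uniformly bounded matrix laws generates an approximately finite-dimensional algebra. The free group factor $W^*(s)$ is not approximately finite-dimensional. Hence there is $\eta>0$ such that $\|x^n-Y\|\ge\eta$ for every $n$ and every $Y$ with the law of $s$, in any algebra containing $M_n$. Expanding the square gives
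$$\limsup_n g(x^n)\le2-\eta^2/2<2=g(s).$$
So the conclusion fails for this $g$ at $t_0=T$.
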